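\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\kb}{\bar k}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\del}{\partial}

\title{Split Differential Embedding Problems via Partial Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachmayr, Harbater and Hartmann showed that a split differential embedding problem over $k(x)$ acquires a proper solution over $k((t))(x)$. We give a short proof, in which the solution comes from one recursion on principal parts of rational functions. No earlier results on patching, inverse problems or embedding problems are used.
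\end{abstract}

\maketitle

\section*{Introduction}

This note deals with differential Galois theory over $k((t))(x)$, where $k$ is any field of characteristic zero. Given an epimorphism $G\to H$ of linear algebraic groups and a Picard-Vessiot ring with group $H$, one would like to enlarge the ring to one with group $G$, in such a way that the epimorphism becomes the restriction map. This is a differential embedding problem, and it is called split if $G\to H$ has a section. Our aim is a simple proof of the following theorem of Bachmayr, Harbater and Hartmann (\cite[Theorem~4.2]{BHH18}; see Theorem~\ref{main} below).

\begin{introthm}\label{intro main}
Let $K=k((t))$ with $\operatorname{char}(k)=0$, and give $K(x)$ the derivation $d/dx$. A split differential embedding problem over $K(x)$ has a proper solution whenever it is induced from one over $k(x)$.
\end{introthm}

Theorem~\ref{intro main} is a differential analog of a result of Pop on finite groups \cite{Pop}. It is the main input for the solution of split differential embedding problems over large fields of infinite transcendence degree \cite{BHHP}, which in turn enters the work of Feng and Wibmer on Matzat's conjecture \cite{FW}.

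The proof in \cite{BHH18}, which is the only one we know of, has several layers. Patching over fields \cite{HH} is combined with descent along ramified extensions of $k((t))$ to solve the inverse problem over $k((t))(x)$ \cite{BHH16}. From this one solves the inverse problem over $k((x,t))$. The resulting realization of the kernel is then joined to the given ring by a second round of patching, using the theory of differential torsors \cite{BHHW}.

We replace all of these layers by the following statement (Theorem~\ref{patch}), which is proved by comparing coefficients of power series.

\begin{introthm}\label{intro patch}
For finitely many $a\in\kb$, let $W_a\in\GL_n(\kb[[z]])$ be a fundamental matrix of a differential equation over $\kb(z)$, with $W_a(0)=1$. Then the matrices $W_a(t/(y-a))$ patch canonically to a fundamental matrix of an equation over $\kb((t))(y)$, whose differential Galois group is generated by those of the $W_a$.
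\end{introthm}

To obtain Theorem~\ref{intro main}, we put the given equation at $a=0$. At the other points we put logarithms, exponentials and radicals whose groups generate the kernel. Since the patched matrix is canonical, it is compatible with $\Gal(\kb/k)$ and with direct sums. The first property gives the descent to $k$, and the second gives the embedding of the given ring into the new one.

Several ingredients are borrowed. The closest earlier work is \cite[Sections~2 and~3]{BHH16}, from which we take the idea of factoring fundamental matrices so that local groups generate the global one, the three kinds of building blocks, and their placement along Galois orbits. The expansion at an ordinary point and the substitution $z=t/y$ occur in \cite{BHH18}. The factorization is a formal version of the lemmas of Birkhoff and Cartan, and partial fractions were used to make patching elementary for finite groups in \cite{HV} and \cite{HJ}. The cocycle in Section~\ref{sec ebp} is the one that classifies forms of a Picard-Vessiot ring in \cite[Section~3]{Dyc}. What is new is the observation that it suffices to patch once, using only normalized equations that do not involve $t$, together with the direct determination of the Galois group in that situation. The inverse problem over $k((x,t))$, which is also solved in \cite{BHH18}, is not needed and is not treated here.

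Section~\ref{sec setup} constructs the patched matrix. Section~\ref{sec PV} states the basic facts of Picard-Vessiot theory that we use and supplies the building blocks. Theorem~\ref{intro patch} is proved in Section~\ref{sec group}, and Theorem~\ref{intro main} in Section~\ref{sec ebp}.

\section{A formal setup for patching}\label{sec setup}

Fix a field $k$ of characteristic zero, with algebraic closure $\kb$ and absolute Galois group $\Gamma$. Put
\[K=k((t)),\qquad L=\kb((t)),\qquad \Omega=\kb(y)((t)).\]
Applying $d/dy$ to the coefficient of each power of $t$ defines a derivation $f\mapsto f'$ on $\Omega$ with field of constants $L$. The rational function field $L(y)$ is a differential subfield. The group $\Gamma$ acts on $\Omega$ and on $\kb((z))$ through the coefficients, fixing $y$, $t$ and $z$. Its fixed field in $L$ is $K$. Writing fractions in lowest terms with monic denominator, we see that its fixed field in $L(y)$ is $K(y)$.

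For $a\in\kb\cup\{\infty\}$, let $\cO_a\subset\kb(y)$ be the ring of functions without a pole at $a$. It is stable under $d/dy$. Let $\cM_a\subset\Omega$ be the ring of fractions $f/d$ with $f\in\cO_a[[t]]$ and $0\ne d\in\kb[y,t]$.

\begin{lem}\label{liouville}
Suppose that $f\in\cO_\infty[[t]]$ lies in $\cM_a$ for all $a\in\kb$, and in $\cO_a[[t]]$ for all but finitely many $a$. Then $f\in L(y)$.
\end{lem}

\begin{proof}
Multiplying finitely many denominators, we find $0\neq d\in\kb[y,t]$ with $df\in\cO_a[[t]]$ for all $a\in\kb$. The coefficient of each $t^j$ in $df$ has no finite pole, and has a pole of order at most $\deg_y d$ at infinity. So it is a polynomial of degree at most $\deg_y d$. Thus $df\in\kb[[t]][y]$.
\end{proof}

\begin{Def}
A \emph{patching family} consists of matrices $W_a\in\GL_n(\kb[[z]])$ for $a\in\kb$, such that $W_a(0)=1$ for all $a$ and $W_a=1$ for all but finitely many $a$. Given such a family, we write
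\[Z_a=W_a\Bigl(\frac{t}{y-a}\Bigr)\in\GL_n\bigl(\kb[(y-a)^{-1}][[t]]\bigr).\]
\end{Def}

\begin{lem}\label{factor}
For every patching family there is a unique $Y\in\GL_n(\cO_\infty[[t]])$ with $Y|_{y=\infty}=1$ such that
\[B_a:=YZ_a^{-1}\in\GL_n(\cO_a[[t]])\quad\text{for all }a\in\kb.\]
If $\sigma(W_a)=W_{\sigma(a)}$ for all $a\in\kb$ and $\sigma\in\Gamma$, then $Y$ is fixed by $\Gamma$.
\end{lem}

\begin{proof}
Write $Y=\sum_{j\ge0}Y_jt^j$ and $Z_a^{-1}=1+\sum_{j\ge1}\Delta_{a,j}t^j$. The coefficient of $t^j$ in $B_a$ is
\[Y_j+\sum_{i<j}Y_i\Delta_{a,j-i},\]
and we need it to have no pole at $a$. For $j=0$, these conditions and the one at infinity say that $Y_0=1$. For $j\ge1$, they prescribe the principal part of $Y_j$ at each $a\in\kb$ in terms of $Y_0,\dots,Y_{j-1}$, and this principal part is zero if $W_a=1$. Exactly one matrix over $\kb(y)$ has these principal parts and vanishes at infinity, namely their sum. The resulting $Y$ and $B_a$ are invertible because they are congruent to $1$ modulo $t$.

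Under the last hypothesis, $\sigma$ takes $Z_a$ to $Z_{\sigma(a)}$ and $\cO_a$ to $\cO_{\sigma(a)}$. So $\sigma(Y)=Y$ by uniqueness.
\end{proof}

We call $Y$ the \emph{patched matrix} of the family.

\section{Picard-Vessiot rings and building blocks}\label{sec PV}

Let $(F,\del)$ be a differential field of characteristic zero with field of constants $\kappa$. A \emph{fundamental matrix over $F$} is an invertible matrix $Y$ over a differential ring extension of $F$ such that $\del(Y)Y^{-1}\in F^{n\times n}$. A \emph{Picard-Vessiot ring} is a simple differential ring $R=F[Y,Y^{-1}]$, generated by such a matrix, whose constants are $\kappa$. It is an integral domain. Its \emph{differential Galois group} $G$ assigns to each $\kappa$-algebra $D$ the group of differential automorphisms of $R\otimes_\kappa D$ over $F\otimes_\kappa D$. Such an automorphism has the form $Y\mapsto Yg$ with $g\in\GL_n(D)$. This identifies $G$ with a closed subgroup $\Gal(Y/F)$ of $\GL_{n,\kappa}$. In characteristic zero, algebraic groups are reduced, so closed subgroups can be compared on $\bar\kappa$-points.

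We use the following foundational facts (see also \cite[Chapter~1]{vdPS} for $\kappa=\bar\kappa$).
\begin{enumerate}
\item[(PV1)] If a fundamental matrix $Y$ has entries in a differential field extension of $F$ with constants $\kappa$, then $F[Y,Y^{-1}]$ is a Picard-Vessiot ring \cite[Corollary~2.6]{Dyc}.
\item[(PV2)] $\Spec(R)$ is a $G_F$-torsor, and an element of $\Frac(R)$ lies in $F$ if and only if it is fixed by $G(\bar\kappa)$ \cite[Corollary~2.14, Lemma~4.1, Proposition~4.2]{Dyc}.
\item[(PV3)] If $\kappa=\bar\kappa$, then two Picard-Vessiot rings for the same equation are isomorphic \cite[Corollary~2.13]{Dyc}.
\item[(PV4)] If $F=\kappa(x)$ and $\kappa'/\kappa$ is a field extension, then $R\otimes_F\kappa'(x)$ is a Picard-Vessiot ring over $\kappa'(x)$ with group $G_{\kappa'}$ \cite[Proposition~2.3]{BHHP}.
\end{enumerate}
The last fact is independent of Theorem~\ref{intro main}, and is already needed to define induced embedding problems. The next lemma is also standard. In it, $X$ is an $n\times n$ matrix of variables.

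\begin{lem}\label{criteria}
Let $R=F[Y,Y^{-1}]$ be a Picard-Vessiot ring and let $G=\Gal(Y/F)$.
\begin{enumerate}
\item[(a)] A matrix $g\in\GL_n(\kappa)$ lies in $G(\kappa)$ if and only if $P(Yg)=0$ for every $P\in F[X]$ with $P(Y)=0$.
\item[(b)] Let $\rho\colon\GL_n\to\GL_m$ be a representation over $\kappa$, and let $0\neq v\in\kappa^m$. Then $G$ stabilizes the line spanned by $v$ if and only if the ratios of the nonzero coordinates of $\rho(Y)v$ lie in $F$.
\item[(c)] For every closed embedding $\iota\colon G\to\GL_{m,\kappa}$ there is a fundamental matrix $U$ with $R=F[U,U^{-1}]$, on which each point $g$ of $G$ acts by $U\mapsto U\iota(g)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The condition says that $Y\mapsto Yg$ defines an $F$-algebra endomorphism of $R$. Such an endomorphism is differential and surjective, and it is injective because $R$ is simple.

(b) An element $g\in G(\bar\kappa)$ sends the point $[\rho(Y)v]$ of projective space to $[\rho(Y)\rho(g)v]$. So it fixes this point if and only if $[\rho(g)v]=[v]$. Now use (PV2).

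(c) The $\GL_m$-torsor induced from $\Spec(R)$ by $\iota$ is trivial by Hilbert's Theorem~90. This gives a $G$-equivariant closed immersion $\Spec(R)\to\GL_{m,F}$. Let $U$ be the pullback of the coordinate matrix. Then $\del(U)U^{-1}$ is $G$-invariant, so its entries lie in $F$.
\end{proof}

\begin{Def}
A \emph{block} is a fundamental matrix $W\in\GL_n(\kb[[z]])$ over $(\kb(z),d/dz)$ with $W(0)=1$. It generates a Picard-Vessiot ring by (PV1), and we write $\Gal(W)$ for $\Gal(W/\kb(z))$.
\end{Def}

By the group \emph{generated} by some subgroups of $\GL_n$ we mean the smallest closed subgroup containing them. The following lemma is adapted from \cite{BHH16}; the group theory in its proof can be found in \cite[\S\S2, 4, 8, 11]{Bor}.

\begin{lem}\label{blocks}
Let $N\le\GL_{n,\kb}$ be a closed subgroup that is stable under $\Gamma$. Then there are blocks $W_a$ for $a\in\kb^\times$, almost all equal to $1$, such that the groups $\Gal(W_a)$ generate $N$ and $\sigma(W_a)=W_{\sigma(a)}$ for all $\sigma\in\Gamma$.
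\end{lem}

\begin{proof}
The series $\log(1+z)$, $e^z$ and $(1+z)^{1/r}$ generate Picard-Vessiot extensions of $\kb(z)$ with groups $\Ga$, $\Gm$ and $\mu_r$, acting by translation or scaling. Hence the following subgroups of $\GL_{n,\kb}$ are groups of blocks.
\begin{enumerate}
\item[(i)] For $\{\exp(sE)\mid s\in\kb\}$ with $E$ nilpotent, take $\exp(\log(1+z)E)$.
\item[(ii)] For the image of an embedding $\varphi\colon\Gm\to\GL_n$, take $\varphi(e^z)$.
\item[(iii)] A cyclic group of order $r$ is diagonalizable, so it equals $\varphi(\mu_r)$ for some homomorphism $\varphi\colon\Gm\to\GL_n$. Take $\varphi((1+z)^{1/r})$.
\end{enumerate}

Choose finitely many subgroups of $N$ of types (i) and (ii) so that the connected group $M$ they generate has maximal dimension. Then $M$ contains all subgroups of $N$ of these types, hence all unipotent elements and all tori of $N$. Every semisimple element of the identity component $N^\circ$ lies in a torus of $N$, so Jordan decomposition gives $M=N^\circ$. It also shows that each component of $N$ contains a semisimple element. The closed subgroup generated by that element is the product of a torus and a finite group, so the component contains an element of finite order. Adding one subgroup of type (iii) for each component, we obtain blocks $V_1,\dots,V_\ell$ whose groups generate $N$.

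By the formulas above, the coefficients of $V_i$ generate a finite extension $k_i$ of $k$. Since $k_i/k$ has infinitely many primitive elements, we can write $k_i=k(a_i)$ with $a_1,\dots,a_\ell$ nonzero and pairwise nonconjugate over $k$. Set $W_{\sigma(a_i)}=\sigma(V_i)$ for $\sigma\in\Gamma$, and $W_a=1$ for all other $a$. This is well defined because the stabilizer of $a_i$ fixes $V_i$. Finally, $\Gal(\sigma(V_i))=\sigma(\Gal(V_i))\le N$ by Lemma~\ref{criteria}(a).
\end{proof}

\section{The differential Galois group of the patched matrix}\label{sec group}

We return to the notation of Section~\ref{sec setup}.

\begin{thm}\label{patch}
Let $(W_a)_{a\in\kb}$ be a patching family of blocks, and let $G\le\GL_{n,\kb}$ be generated by the groups $\Gal(W_a)$. Then the patched matrix $Y$ is a fundamental matrix over $L(y)$, and $\Gal(Y/L(y))=G_L$.
\end{thm}

\begin{proof}
The matrix $Y'Y^{-1}$ has entries in $\cO_\infty[[t]]$. For $a\in\kb$, the equality $Y=B_aZ_a$ gives
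\[Y'Y^{-1}=B_a'B_a^{-1}+B_a(Z_a'Z_a^{-1})B_a^{-1}.\]
Since $W_a$ is a block, $Z_a'Z_a^{-1}$ has entries in $\kb(y,t)$ by the chain rule. So the entries of $Y'Y^{-1}$ lie in $\cM_a$, and they lie in $\cO_a[[t]]$ if $W_a=1$. By Lemma~\ref{liouville}, $Y$ is a fundamental matrix over $L(y)$. It generates a Picard-Vessiot ring by (PV1).

\smallskip
\emph{The group contains $G_L$.} Fix $a\in\kb$ and $g\in\Gal(W_a)(\kb)$, and let $P\in L(y)[X]$ satisfy $P(Y)=0$. We claim that $P(Yg)=0$. After clearing denominators, $P$ has coefficients in $\kb[[t]][y]\subset\cO_a[[t]]$.

Put $w=y-a$. Expanding at $a$ and substituting $t=wz$ defines an injective ring homomorphism $\kb(y)[[t]]\to\kb((w))[[z]]$. It sends $Z_a$ to $W_a(z)$. Because $w^it^j=w^{i+j}z^j$, it sends $\cO_a[[t]]$ into the subring $\kb[z][[w]]$ of $\kb[[w,z]]$. The polynomial $P(B_aX)$ therefore becomes $\sum_{j\ge0}Q_j(X)w^j$, with polynomials $Q_j\in\kb[z][X]$ of bounded degree in $X$. Accordingly, $P(Y)$ and $P(Yg)$ become
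\[\sum_{j\ge0}Q_j(W_a)\,w^j\qquad\text{and}\qquad\sum_{j\ge0}Q_j(W_ag)\,w^j\]
in $\kb[[z]][[w]]$. The first series is zero, so $Q_j(W_a)=0$ for all $j$. By Lemma~\ref{criteria}(a), $Q_j(W_ag)=0$ for all $j$, and the claim follows.

By Lemma~\ref{criteria}(a) again, $\Gal(Y/L(y))$ contains every $\Gal(W_a)(\kb)$. The abstract group that these generate is Zariski dense in $G$, hence in $G_L$. Thus $G_L\le\Gal(Y/L(y))$.

\smallskip
\emph{The group is contained in $G_L$.} By Chevalley's theorem \cite[Theorem~5.1]{Bor}, there is a representation $\rho\colon\GL_n\to\GL_m$ over $\kb$ in which $G$ is the stabilizer of a line. We may assume that this line is spanned by the first basis vector $v$. Let $\lambda_a$ be the first coordinate of $\rho(Z_a)v$. It lies in $1+t\,\kb[(y-a)^{-1}][[t]]$, so it is a unit of $\cO_b[[t]]$ for all $b\ne a$, including $b=\infty$. Also $\lambda_a=1$ if $W_a=1$. By Lemma~\ref{criteria}(b) applied to $W_a$, the vector $u_a=\lambda_a^{-1}\rho(Z_a)v$ has coordinates in $\kb(t/(y-a))\subset\kb(y,t)$. For each $a\in\kb$ we have
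\[u:=\Bigl(\prod_{b\in\kb}\lambda_b^{-1}\Bigr)\rho(Y)v=\Bigl(\prod_{b\ne a}\lambda_b^{-1}\Bigr)\rho(B_a)u_a.\]
The first expression shows that the coordinates of $u$ lie in $\cO_\infty[[t]]$. The second shows that they lie in $\cM_a$, and in $\cO_a[[t]]$ if $W_a=1$. So they lie in $L(y)$ by Lemma~\ref{liouville}. By Lemma~\ref{criteria}(b), $\Gal(Y/L(y))$ stabilizes the line $Lv$, and hence is contained in $G_L$.
\end{proof}

\section{Split differential embedding problems}\label{sec ebp}

A \emph{split differential embedding problem} $(N\rtimes H,R)$ over a differential field $F$ is given by a semidirect product $G=N\rtimes H$ of linear algebraic groups over the constants of $F$, and a Picard-Vessiot ring $R/F$ with differential Galois group $H$. A \emph{proper solution} is a Picard-Vessiot ring $S/F$ with group $G$ and a differential $F$-embedding $R\hookrightarrow S$, such that restriction of automorphisms from $S$ to $R$ is the projection $\pi\colon G\to H$.

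By (PV4), a problem $(N\rtimes H,R_0)$ over $k(x)$ \emph{induces} by base change a problem
\[(N_K\rtimes H_K,\ R_0\otimes_{k(x)}K(x))\]
over $K(x)$. Following \cite{BHH18}, problems that arise in this way are called \emph{split $(K(x)/k(x))$-differential embedding problems}.

\begin{thm}\label{main}
For any field $k$ of characteristic zero and $K=k((t))$, all split $(K(x)/k(x))$-differential embedding problems over $(K(x),d/dx)$ have proper solutions.
\end{thm}

\begin{proof}
Write $F=K(x)$ and $\del=d/dx$, and let the problem be induced from $(N\rtimes H,R_0)$. Embed $G=N\rtimes H$ in $\GL_{n,k}$, so that $N$ and $H$ are subgroups of $\GL_{n,k}$ as well. By Lemma~\ref{criteria}(c), $R_0=k(x)[U,U^{-1}]$ for a fundamental matrix $U$ on which $H$ acts by $U\mapsto Uh$.

\smallskip
\emph{Step 1: The given equation as a block.} Choose $\alpha\in k$ that is not a pole of $A=\del(U)U^{-1}$, and put $z=x-\alpha$. The equation $\del(W_0)=AW_0$ has a power series solution $W_0\in\GL_n(k[[z]])$ with $W_0(0)=1$. This is a block fixed by $\Gamma$. By (PV3) and (PV4), we may identify $R_0\otimes_k\kb$ with $\kb(z)[W_0,W_0^{-1}]\subset\kb((z))$. Then $U=W_0C$ for some $C\in\GL_n(\kb)$, and
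\[\Gal(U/\kb(z))=H_{\kb},\qquad\Gal(W_0)=CH_{\kb}C^{-1}.\]

For the action of $\sigma\in\Gamma$ on $\kb((z))$ we have $\sigma(U)=Uc_\sigma$, where $c_\sigma=C^{-1}\sigma(C)$. Since $\kb(z)[U,U^{-1}]=R_0\otimes_k\kb$, every polynomial relation of $U$ over $\kb(z)$ is a $\kb$-linear combination of relations over $k(z)$. The latter also hold for $\sigma(U)$. So $c_\sigma\in H(\kb)$ by Lemma~\ref{criteria}(a).

\smallskip
\emph{Step 2: Patching.} As $c_\sigma$ normalizes $N_{\kb}$, the group $CN_{\kb}C^{-1}$ is stable under $\Gamma$. Choose blocks $W_a$, $a\in\kb^\times$, for this group as in Lemma~\ref{blocks}. Together with $W_0$ they form a patching family. Its patched matrix $Y$ is fixed by $\Gamma$ by Lemma~\ref{factor}, and so is $Z_0=W_0(t/y)$.

To keep track of the given ring, consider also the family of blocks of size $2n$ consisting of $\diag(W_0,W_0)$ at $0$ and $\diag(W_a,1)$ at $a\ne0$. Its patched matrix is $\diag(Y,Z_0)$, since $Z_0$ lies in $\GL_n(\cO_a[[t]])$ for $a\ne0$ and equals $1$ at $y=\infty$. The matrices $\diag(h,h)$ with $h\in H$ and $\diag(\nu,1)$ with $\nu\in N$ generate the group
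\[\widetilde G=\{\diag(g,\pi(g))\mid g\in G\}\le\GL_{2n,k},\]
which is isomorphic to $G$. So the groups of the new blocks generate the conjugate of $\widetilde G_{\kb}$ by $\diag(C,C)$. By Theorem~\ref{patch}, $T=\diag(YC,Z_0C)$ is a fundamental matrix over $L(y)$ with
\begin{equation}\label{group}
\Gal(T/L(y))=\widetilde G_L.
\end{equation}
Moreover, for all $\sigma\in\Gamma$,
\begin{equation}\label{twist}
\sigma(T)=T\diag(c_\sigma,c_\sigma)\quad\text{and}\quad\diag(c_\sigma,c_\sigma)\in\widetilde G(\kb).
\end{equation}

Now identify $x$ with $\alpha+t/y\in\Omega$. Then $F=K(y)$ and $L(x)=L(y)$, and $\del$ extends to $\Omega$ as $-(y^2/t)\,d/dy$. We use this derivation from now on. Multiplying the derivation by an element of $F^\times$ does not affect constants, fundamental matrices, differential ideals or differential automorphisms, so \eqref{group} still holds.

\smallskip
\emph{Step 3: Descent.} We show that $S=F[T,T^{-1}]\subset\Omega$ is a Picard-Vessiot ring over $F$ with group $\widetilde G_K$. By \eqref{twist}, the matrix $\del(T)T^{-1}$ over $L(x)$ is fixed by $\Gamma$. Hence $T$ is a fundamental matrix over $F$.

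Let $c$ be a constant of $\Frac(S)$. Then $c\in L$, and $P(T)=cQ(T)$ for some polynomials $P,Q$ over $F$ with $Q(T)\ne0$. For $\sigma\in\Gamma$ we obtain
\[P(\sigma(T))=\sigma(c)\,Q(\sigma(T))\qquad\text{and}\qquad P(\sigma(T))=c\,Q(\sigma(T)).\]
The first equality comes from applying $\sigma$. The second follows from \eqref{group}, \eqref{twist} and Lemma~\ref{criteria}(a). Since $Q(\sigma(T))=\sigma(Q(T))\ne0$, we get $\sigma(c)=c$. Thus $c\in K$, and $S$ is a Picard-Vessiot ring by (PV1).

By (PV4), $S\otimes_FL(x)$ is simple, so it maps isomorphically onto $L(x)[T,T^{-1}]$. Hence $\Gal(T/F)_L=\widetilde G_L$ inside $\GL_{2n,L}$, and therefore $\Gal(T/F)=\widetilde G_K\cong G_K$.

\smallskip
\emph{Step 4: The embedding.} The substitution $z\mapsto t/y$ is a differential $k(x)$-algebra homomorphism $\kb((z))\to\Omega$, and it takes $U$ to $Z_0C$. It thus induces a differential $F$-algebra homomorphism $R_0\otimes_{k(x)}F\to S$, which is injective because its source is simple. For any $K$-algebra $D$, an element $g\in G(D)$ acts on $S\otimes_KD$ by $T\mapsto T\diag(g,\pi(g))$. So it multiplies the image $Z_0C$ of $U$ on the right by $\pi(g)$. The restriction map is therefore $\pi$, and $S$ is a proper solution.
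\end{proof}

There is a simple picture behind this proof. Blow up the $y$-line over $\kb[[t]]$ at each point $y=a$ of the closed fiber for which $W_a\ne1$. The exceptional line has coordinate $z=t/(y-a)$ and meets the original component at $z=0$. The block $W_a$ is a differential equation on that line with a trivialization at the point of intersection, and the original component carries the trivial equation. The recursion of Lemma~\ref{factor} deforms this configuration to an equation on the generic fiber.

\begin{rem}
The splitting is used to regard $H$ as a subgroup of $G$, so that the given equation can serve as a block. It cannot be omitted in general, by \cite[Remark~4.3]{BHH18}. The hypothesis that the problem is induced can be removed afterwards: in \cite[Section~4]{BHHP}, the statement of Theorem~\ref{main} is shown to imply that all split differential embedding problems over $\kappa(x)$ have proper solutions when $\kappa$ is a large field of infinite transcendence degree over $\mathbb Q$. This includes $\kappa=k((t))$.
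\end{rem}

\begin{thebibliography}{BHHW18}

\bibitem[BHH16]{BHH16}
A.~Bachmayr, D.~Harbater and J.~Hartmann, \emph{Differential Galois groups over Laurent series fields}, Proc. London Math. Soc. (3) \textbf{112} (2016), 455--476; arXiv:1501.06884.

\bibitem[BHH18]{BHH18}
A.~Bachmayr, D.~Harbater and J.~Hartmann, \emph{Differential embedding problems over Laurent series fields}, J. Algebra \textbf{513} (2018), 99--112; arXiv:1710.02502.

\bibitem[BHHP21]{BHHP}
A.~Bachmayr, D.~Harbater, J.~Hartmann and F.~Pop, \emph{Large fields in differential Galois theory}, J. Inst. Math. Jussieu \textbf{20} (2021), 1931--1946; arXiv:1710.03183.

\bibitem[BHHW18]{BHHW}
A.~Bachmayr, D.~Harbater, J.~Hartmann and M.~Wibmer, \emph{Differential embedding problems over complex function fields}, Doc. Math. \textbf{23} (2018), 241--291; arXiv:1610.09336.

\bibitem[Bor91]{Bor}
A.~Borel, \emph{Linear algebraic groups}, second edition, Graduate Texts in Mathematics 126, Springer, 1991.

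\bibitem[Dyc08]{Dyc}
T.~Dyckerhoff, \emph{The inverse problem of differential Galois theory over the field $\mathbb R(z)$}, arXiv:0802.2897.

\bibitem[FW22]{FW}
R.~Feng and M.~Wibmer, \emph{Differential Galois groups, specializations and Matzat's conjecture}, arXiv:2209.01581.

\bibitem[HJ98]{HJ}
D.~Haran and M.~Jarden, \emph{Regular split embedding problems over complete valued fields}, Forum Math. \textbf{10} (1998), 329--351.

\bibitem[HV96]{HV}
D.~Haran and H.~V\"olklein, \emph{Galois groups over complete valued fields}, Israel J. Math. \textbf{93} (1996), 9--27.

\bibitem[HH10]{HH}
D.~Harbater and J.~Hartmann, \emph{Patching over fields}, Israel J. Math. \textbf{176} (2010), 61--107.

\bibitem[Pop96]{Pop}
F.~Pop, \emph{Embedding problems over large fields}, Ann. of Math. (2) \textbf{144} (1996), 1--34.

\bibitem[vdPS03]{vdPS}
M.~van der Put and M.~F.~Singer, \emph{Galois theory of linear differential equations}, Grundlehren der mathematischen Wissenschaften 328, Springer, 2003.

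\end{thebibliography}

\end{document}
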